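\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bK{{\mathbf K}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}
\newcommand\BC{{\mathbb C}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\CZ{{\mathcal Z}}
\newcommand\fS{{\mathfrak S}}
\newcommand\inv{^{-1}}
\newcommand\GF{{\bG^F}}
\newcommand\UF{{\bU^F}}
\newcommand\Gd{{\bG^*}}
\newcommand\Td{{\bT^*}}
\newcommand\Gt{{\tilde\bG}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
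\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}

\title[Shintani twisting and Jordan decomposition]
{Shintani twisting and Jordan decomposition in type $A_{n-1}$, $n$ prime:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Digne and Michel have conjectured that the Shintani twisting of a finite
reductive group stabilises the span of each geometric Lusztig series, and that
a suitable Jordan decomposition carries it to Deshpande's twisting on the
centraliser in the dual group. They proved this in type $A_{n-1}$ with $n$
prime. We give a shorter proof of their theorem, the same for all such groups,
all primes $n$ and all Frobenius roots. No character value is computed. Instead,
the functions to be compared are shown to lie on a common line and to have the
same non-zero scalar product with a Gelfand-Graev character.
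\end{abstract}
\maketitle

\section{Shintani twisting on commuting pairs}

We use the formalism of \cite{deshpande}, as presented in \cite[\S1]{DM}.
All algebraic groups are linear, over $k=\overline{\mathbb F}_p$. Consider such
a group $\bH$, possibly disconnected, with a Frobenius root $F$, that is, an
isogeny having a Frobenius morphism among its powers. Put
$$R(\bH)=\{(x,y)\in\bH\times\bH\mid xF(y)x\inv=y\};$$
the pair $(x,y)$ is written $(xF,y)$ in \cite{DM}. The group $\bH$ acts on
$R(\bH)$ by $h\cdot(x,y)=(hxF(h)\inv,hyh\inv)$. Let $\CC(\bH,F)$ be the space of
invariant complex functions on $R(\bH)$. The \emph{Shintani twisting} is the
operator on this space given by
$$(\Sh f)(x,y)=f(yx,y).$$

Let $\sigma\in\bH$ run over representatives of $H^1(F,\bH/\bH^0)$. By the
Lang-Steinberg theorem, the maps $f\mapsto f(\sigma,\cdot)$ identify
$\CC(\bH,F)$ with the direct sum of the spaces of class functions on the groups
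$\bH^{\sigma F}$. For $\bH$ connected we get the class functions on $\bH^F$,
with $f(y)=f(1,y)$, and $\Sh$ is the classical twisting operator.

The following standard remark (compare \cite[IV, \S1]{DMthese}) will be used
throughout.

\begin{lemma}\label{lang}
If $f\in\CC(\bH,F)$, $(x,y)\in R(\bH)$ and $c\in C_\bH(y)^0$, then
$f(cx,y)=f(x,y)$.
\end{lemma}
\begin{proof}
The Frobenius root $h\mapsto xF(h)x\inv$ stabilises $C_\bH(y)^0$, so
$c=hxF(h)\inv x\inv$ for some $h\in C_\bH(y)^0$. Then $h\cdot(x,y)=(cx,y)$.
\end{proof}

Let $\bG$ be connected reductive with a Frobenius root $F$. For $z$ in the
centre $Z\bG$ put $(\tau_zf)(x,y)=f(zx,y)$. By Lemma \ref{lang} this defines an
action of $Z\bG/(Z\bG)^0$ on $\CC(\bG,F)$. Fix a regular embedding
$\bG\subset\Gt$: the group $\Gt$ is connected reductive, has connected centre and
the same derived group as $\bG$, and $F$ extends to it.

The $\tau_z$ are exactly the operators given by conjugation by elements of
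$\Gt^F$. Indeed, any element of $\Gt$ is a product $gt$ with $g\in\bG$ and
$t\in Z\Gt$, and it is $F$-fixed if and only if $gF(g)\inv=t\inv F(t)$. This
common value $z$ lies in $Z\bG$, every $z\in Z\bG$ occurs by the Lang-Steinberg
theorem, and $f(z,y)=f(1,g\inv yg)$.

\section{The conjectures of Digne and Michel}

Let $\Gd$ be dual to $\bG$; its Frobenius root is again written $F$. Fix a
semi-simple $s\in\bG^{*F}$ and put
$$\bH=C_\Gd(s),\qquad A=\bH/\bH^0.$$
For an $F$-stable maximal torus $\Td$ of $\bH$ we have the Deligne-Lusztig
characters $R_\Td^\bG(s)$ and
$R_\Td^\bH(1):=\Ind_{\bH^{0F}}^{\bH^F}R_\Td^{\bH^0}(1)$. As $\Td$ varies, their
irreducible components form respectively the rational series $\CE(\GF,s)$ and
the set $\CE(\bH^F,1)$ of unipotent characters. Distinct rational classes give
disjoint series. We write $\ve_\bG$ for $-1$ raised to the $F$-rank of $\bG$.

\begin{theorem}[Lusztig \cite{L}; see {\cite[Theorem 11.5.1]{book}}]
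\label{jordan}
There is a bijection $\CE(\GF,s)\to\CE(\bH^F,1)$ whose linear extension takes
$\ve_\bG\ve_{\bH^0}R_\Td^\bG(s)$ to $R_\Td^\bH(1)$ for every $\Td$ as above.
\end{theorem}

For $\sigma\in\bH$ choose $g\in\Gd$ with $g\inv F(g)=\sigma$ and put
$s_\sigma=gsg\inv$. Conjugation by $g$ identifies $(\bH,\sigma F)$ with
$(C_\Gd(s_\sigma),F)$. When $\sigma$ runs over representatives of $H^1(F,A)$,
the $s_\sigma$ represent the rational classes in the geometric class of $s$.
The geometric series is $\CE(\GF,(s))=\coprod_\sigma\CE(\GF,s_\sigma)$.
By a \emph{Jordan decomposition} we mean a linear isomorphism
$$J:\BC\CE(\GF,(s))\longrightarrow
\CC(\bH,F,1):=\bigoplus_\sigma\BC\CE(\bH^{\sigma F},1)\subset\CC(\bH,F)$$
given on each rational series by a bijection as in Theorem \ref{jordan}.
The two conjectures of \cite[\S2]{DM} read as follows.

\begin{conjecture}\label{conj1}
The space $\BC\CE(\GF,(s))$ is stable under $\Sh$.
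\end{conjecture}

\begin{conjecture}\label{conj2}
\textup{(i)} The elements of $A$ have pairwise commuting lifts in $\bH$, those
of $A^F$ being lifted to $\bH^F$.

\textup{(ii)} The space $\CC(\bH,F,1)$ is stable under $\Sh$, and some Jordan
decomposition $J$ satisfies $J\circ\Sh=\Sh\circ J$.
\end{conjecture}

Our aim is a new proof of the main result of \cite{DM}.

\begin{theorem}[Digne-Michel]\label{main}
If $\bG$ is a connected reductive group of type $A_{n-1}$ with $n$ prime, then
Conjectures \ref{conj1} and \ref{conj2} hold for every $F$ and every $s$.
\end{theorem}

The proof in \cite{DM} reduces to one series of $\SL_n$ and there evaluates the
Mellin transforms of the characters. This uses an explicit determination of
central characters, Gauss sums, and the effect of Alvis-Curtis duality on
cuspidal and principal series characters; the case $n=2$ is treated apart,
according to $q$ modulo $4$. We keep from \cite{DM} the division into two kinds
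of series, the labelling by a Gelfand-Graev character, the Mellin transforms and
the study of their support. The change is that we compare the transforms
without evaluating them (Lemma \ref{line} and Proposition \ref{ShG}). This
removes the reduction, the computations and the cases just listed.

The twisting operator in type $A$ had been studied by Asai \cite{asai}, and
Bonnaf\'e \cite{torsion} computed it whenever $F$ acts trivially on
$Z\bG/(Z\bG)^0$. Sorting class functions by the two actions of the centre, as we
do below, is a method of that literature (see also \cite{bonnafe}), and Lemma
\ref{central} is a case of a result of Asai \cite[Theorem 2.1.1]{asai}. We prove
what we need of this. For recent constructions of Jordan decompositions for
groups with disconnected centre, which are not used here, see \cite{AM,eteve}.

Besides Theorem \ref{jordan} and the definition of duality, we quote the
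following classical facts. Let $\bU$ be the unipotent radical of an $F$-stable
Borel subgroup of $\bG$, and fix a regular linear character $\psi$ of $\UF$.
\begin{enumerate}
\item[(F1)] $A$ is isomorphic to a subgroup of $\Irr(Z\bG/(Z\bG)^0)$
\cite[Lemma 11.2.1]{book}.
\item[(F2)] A Deligne-Lusztig character $R_\bT^\bG(\theta)$ is the restriction
of a Deligne-Lusztig character of $\Gt^F$ \cite[Proposition 11.3.10]{book}, hence
is fixed by the $\tau_z$. The group $(Z\bG)^F$ acts through $\theta$ on its
components \cite[1.22]{DL}.
\item[(F3)] In a connected reductive group whose simple components are all of
type $A$, the unipotent characters are linear combinations of the $R_\bT(1)$
(\cite{LS} with \cite[7.10]{DL}).
\item[(F4)] If $\bH^0$ is a torus $\Td$, then $\ve_\bG\ve_\Td R_\Td^\bG(s)$ is
the restriction of an irreducible character of $\Gt^F$ which has multiplicity
one in the Gelfand-Graev character $\Ind_\UF^{\Gt^F}\psi$. (Apply
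\cite[Theorem 10.7]{DL}, or \cite[Theorem 12.4.12]{book}, to a rational lift
of $s$ to $\Gt^*$, whose centraliser is a torus.)
\end{enumerate}

\section{Groups of type $A_{n-1}$ with $n$ prime}

We begin with some linear algebra.

\begin{lemma}\label{typeA}
Let $\bK$ be a connected reductive group whose simple components are all of
type $A$. Let $y\in\bK$ and $C=C_\bK(y)$.
\begin{enumerate}
\item[(i)] We have $y\in Z\bK\cdot C^0$.
\item[(ii)] If $y$ is unipotent, then $y\in C^0$ and $C=Z\bK\cdot C^0$.
\item[(iii)] If $\bK$ has type $A_{n-1}$ with $n$ prime, then $Z\bK\subset C^0$
unless $y$ is the product of a central element and a regular unipotent element.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi:\bS=\prod_i\SL_{m_i}\to\bK$ be the simply connected cover of the
derived group. Then $\bK=(Z\bK)^0\pi(\bS)$ and $Z\bK=(Z\bK)^0\pi(Z\bS)$.
Moreover $\pi$ is bijective on unipotent elements, so
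$C_\bK(\pi(u))=(Z\bK)^0\pi(C_\bS(u))$ for $u$ unipotent. We may therefore take
$\bK=\SL_m$.

The group $C_{\GL_m}(y)=k^\times C$ is connected, being the group of units of an
algebra. It thus equals its closed subgroup of finite index $k^\times C^0$,
whence $C=Z\bK\cdot C^0$. If $y$ is unipotent, the line $t\mapsto 1+t(y-1)$
joins $1$ to $y$ in $C$. This gives (i) and (ii).

In (iii), an element $y$ not of the stated form has at least two Jordan blocks.
In a suitable basis it then commutes with the torus
$\{\diag(t^{n-d}I_d,t^{-d}I_{n-d})\mid t\in k^\times\}$ for some $0<d<n$. For
$t^n=1$ this matrix is the scalar $t^{-d}$. As $d$ is prime to $n$, the torus
contains $Z\SL_n$.
\end{proof}

If $\bK$ has a Frobenius root, Lemmas \ref{lang} and \ref{typeA}(i) give, for
each $(x,y)\in R(\bK)$, an element $z\in Z\bK$ with $f(yx,y)=f(zx,y)$ for all
$f\in\CC(\bK,F)$. So by (F2)
\begin{equation}\label{uniform}
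\text{$\Sh$ fixes every Deligne-Lusztig character of $\bK^F$.}
\end{equation}

In the rest of the paper $\bG$ is as in Theorem \ref{main}, and we put $Z=Z\bG$
and $\CZ=Z/Z^0$. Since $\CZ$ is a quotient of $Z\SL_n$, its order is $1$ or $n$.
By (F1) the same holds for $A$, and so $A^F$ is $1$ or $A$. Lift a generator of
$A$ to $c\in\bH$, taking $c\in\bH^F$ if $A^F=A$, as the Lang-Steinberg theorem
allows. The lifts $1,c,\dots,c^{|A|-1}$ prove Conjecture \ref{conj2}(i).

\begin{proposition}\label{easy}
If $A^F=1$, then $\Sh$ is the identity on $\BC\CE(\GF,(s))$ and on
$\CC(\bH,F,1)$. Thus both conjectures hold for $s$.
\end{proposition}
\begin{proof}
Here $H^1(F,A)$ is trivial and $\bH^F=\bH^{0F}$. So there is only one rational
series, and restriction identifies $\CC(\bH,F)$ with $\CC(\bH^0,F)$, compatibly
with $\Sh$. The simple components of $\bH^0$ are of type $A$, so by (F3) the
$R_\Td^{\bH^0}(1)$ span $\CC(\bH,F,1)$. By Theorem \ref{jordan} the
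$R_\Td^\bG(s)$ then span $\BC\CE(\GF,(s))$. Now apply \eqref{uniform} to $\bH^0$
and to $\bG$.
\end{proof}

There remains the case where $A^F=A$ has order $n$, which we assume from here
on. Then $|\CZ|=n$ and $H^1(F,A)=A$. We use the same letter for an element of
$A$ and for its chosen lift.

\subsection*{\hfill The twisting on $\bH$\hfill}\hfill\break

The group $\bH^0$ is a torus. Indeed, its Weyl group $W^0$ is generated by
transpositions and is normal, with quotient $A$, in the stabiliser of $s$ in
$\fS_n$. This stabiliser has order divisible by $n$, so contains an $n$-cycle.
Hence the orbits of $W^0$ on $\{1,\dots,n\}$ have a common size, $1$ or $n$.
Size $n$ would force $W^0=\fS_n$ and $A=1$, so $W^0=1$.

Write $\Td=\bH^0$. For $a\in A$ we have $\bH^{aF}/\bT^{*aF}=A$, and the character
$R_\Td^\bH(1)$ of $\bH^{aF}$ is the regular character of this quotient. Thus
$\CE(\bH^{aF},1)=\Irr(A)$, and $\CC(\bH,F,1)$ consists of the functions which
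factor through $R(\bH)\to A\times A$. It has as a basis the characteristic
functions $\delta_{a,b}$ of the fibres of this map. The definition of $\Sh$
gives
\begin{equation}\label{ShH}
\Sh\delta_{a,b}=\delta_{ab\inv,b}\qquad(a,b\in A).
\end{equation}

\subsection*{\hfill The twisting on $\GF$\hfill}\hfill\break

For $f\in\CC(\bG,F)$ put $\ell(f)=\langle\Res^\GF_\UF f,\psi\rangle_\UF$. For
$\xi\in\Irr(\CZ)$ and $\omega\in\Irr(Z^F)$, let $V(\xi,\omega)$ be the space of
those $f\in\CC(\bG,F)$ such that
$$f(zx,z'y)=\xi(z)\omega(z')f(x,y)
\qquad(z\in Z,\ z'\in Z^F,\ (x,y)\in R(\bG)).$$
In a product such as $\xi\omega$ we view $\xi$ as a character of $Z^F$.

\begin{lemma}\label{line}
\textup{(i)} $\Sh$ maps $V(\xi,\omega)$ into $V(\xi,\xi\omega)$, and
$\ell\circ\Sh=\ell$.

\textup{(ii)} If $\xi\ne1$, then $\dim V(\xi,\omega)\le1$.
\end{lemma}
\begin{proof}
(i) For $f\in V(\xi,\omega)$ we have
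$$(\Sh f)(zx,z'y)=f(zz'yx,z'y)=\xi(z)\,(\xi\omega)(z')\,(\Sh f)(x,y).$$
For any $f$ and any $u\in\UF$, Lemmas \ref{lang} and \ref{typeA}(ii) give
$(\Sh f)(1,u)=f(u,u)=f(1,u)$.

(ii) Fix a regular unipotent $u\in\GF$. Let $f\in V(\xi,\omega)$ and suppose
$f(x,y)\neq0$. Since $\xi\ne1$, Lemma \ref{lang} shows that
$Z\not\subset C_\bG(y)^0$. By Lemma \ref{typeA}(iii) we may move $(x,y)$ in its
$\bG$-orbit so that $y=z'u$ with $z'\in Z$. Taking semi-simple and unipotent
parts in $xF(y)x\inv=y$ gives $z'\in Z^F$ and $x\in C_\bG(u)$. By Lemma
\ref{typeA}(ii) we have $x\in zC_\bG(u)^0$ for some $z\in Z$, so
$f(x,y)=\xi(z)\omega(z')f(1,u)$. Hence $f\mapsto f(1,u)$ is injective on
$V(\xi,\omega)$.
\end{proof}

For $a\in A$ put $\bT_a^*=C_\Gd(s_a)^0$ and
$\rho_a=\ve_\bG\ve_{\bT_a^*}R_{\bT_a^*}^\bG(s_a)$. By Theorem \ref{jordan} the
series $\CE(\GF,s_a)$ consists of $n$ characters, whose sum is $\rho_a$. By (F4)
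and Clifford's theorem the $\tau_z$, $z\in\CZ$, permute them transitively, hence
simply transitively. By (F4) again $\ell(\rho_a)=1$. So $\ell$ takes the value
$1$ on one of them, which we call $\chi_a$, and vanishes on the others. By (F2)
they share a central character $\omega_a\in\Irr(Z^F)$.

It follows that the Mellin transforms
$$f_{a,\xi}=\frac1n\sum_{z\in\CZ}\xi(z)\inv\tau_z\chi_a
\qquad(a\in A,\ \xi\in\Irr(\CZ))$$
form a basis of $\BC\CE(\GF,(s))$, and that
\begin{equation}\label{mellin}
f_{a,\xi}\in V(\xi,\omega_a),\qquad \ell(f_{a,\xi})=1/n.
\end{equation}
We need only the ratios of the characters $\omega_a$.

\begin{lemma}\label{central}
There is an isomorphism $a\mapsto\xi_a$ from $A$ to $\Irr(\CZ)$ such that
$\omega_a=\xi_a\inv\omega_1$.
\end{lemma}
\begin{proof}
Let $\bT\subset\bG$ be an $F$-stable maximal torus dual to $\Td$, and let
$X=X(\bT)=Y(\Td)$. Through the identifications
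$k^\times\simeq(\BQ/\BZ)_{p'}\subset\BC^\times$ underlying duality, the elements
of $X$ are complex characters of $\bT$, and $\Td\subset(X\otimes\BQ)/X$. Lift $s$
to $v\in X\otimes\BQ$. The torus $\bT_a$ dual to $\bT^*_a$ is a $\bG$-conjugate
of $\bT$, and this conjugation identifies $(X(\bT_a),F)$ with $(X,aF)$. By the
definition of duality (\cite[5.2]{DL}, \cite[Proposition 11.1.7]{book}), the
character of $\bT_a^F$ attached to $s_a$ is the restriction of $(aF-1)v\in X$.
Conjugation is trivial on $Z$, so $\omega_a$ is the restriction of $(aF-1)v$ to
$Z^F$.

Let $\xi_a$ be the restriction to $Z$ of $(1-a)v$, which lies in $X$ since $a$
fixes $s$. Acting by the Weyl group on an element of $X$ does not change its
restriction to $Z$. So the identities
$$(1-ab)v=(1-a)v+a(1-b)v,\qquad (aF-1)v=a(F-1)v-(1-a)v$$
give $\xi_{ab}=\xi_a\xi_b$ and $\omega_a=\xi_a\inv\omega_1$. In particular
$\xi_a$ has finite order, so is trivial on the torus $Z^0$.

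Finally suppose $\xi_a=1$, so that $\omega_a=\omega_1$. For $\xi\neq1$ the basis
vectors $f_{a,\xi}$ and $f_{1,\xi}$ are then proportional by Lemma
\ref{line}(ii), whence $a=1$. As $|A|=|\CZ|$, the map $a\mapsto\xi_a$ is
bijective.
\end{proof}

\begin{proposition}\label{ShG}
For all $a,b\in A$ we have $\Sh f_{a,\xi_b}=f_{ab\inv,\xi_b}$.
\end{proposition}
\begin{proof}
For $b=1$ this follows from \eqref{uniform}, since $f_{a,1}=\rho_a/n$. Let
$b\ne1$. By Lemma \ref{central} we have $\xi_b\ne1$ and
$\xi_b\omega_a=\omega_{ab\inv}$. By \eqref{mellin} and Lemma \ref{line}, both
sides lie in $V(\xi_b,\omega_{ab\inv})$, which has dimension at most one, and
$\ell$ takes the value $1/n$ on both. They are therefore equal.
\end{proof}

Together with Proposition \ref{easy}, the next statement completes the proof of
Theorem \ref{main}.

\begin{proposition}
For $a\in A$ and $z\in\CZ$, let $J(\tau_z\chi_a)$ be the element
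$b\mapsto\xi_b(z)$ of $\Irr(A)=\CE(\bH^{aF},1)$. The linear extension of $J$ is a
Jordan decomposition. Its source and target are stable under $\Sh$, and
$J\circ\Sh=\Sh\circ J$.
\end{proposition}
\begin{proof}
By Lemma \ref{central}, $J$ is a bijection from $\CE(\GF,s_a)$ to $\Irr(A)$. It
thus takes $\rho_a$ to the regular character of $A$, which is the character
$R_\Td^\bH(1)$ of $\bH^{aF}$. As $\Td$ is the only maximal torus of $\bH$, this
is all that Theorem \ref{jordan} requires. The orthogonality relations in $\CZ$
give $J(f_{a,\xi_b})=\delta_{a,b}$. The remaining assertions now follow from
\eqref{ShH} and Proposition \ref{ShG}.
\end{proof}

\end{document}
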